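\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Optimal multi-point bounds in $\Z^d$]{Optimal decay bounds for multi-point correlation functions in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

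\begin{abstract}
We bring the three multi-point correlation bounds of Han--Yang \cite{HY} to their optimal form in every dimension. In the disordered case we find the exact extremal value for determinants, permanents and Pfaffians, which answers their question about permanents. For the sum distance we find the sharp rate and, up to a factor $C^n$, the sharp prefactor. As applications, we determine the $2n$-point functions of the high temperature Ising model up to a factor $C^n$, and we show that the multi-point dynamical localization conjectured by Bravyi--K\"onig \cite{BK} fails at every strength of the disorder.
\end{abstract}

\maketitle

\section{Introduction}
In a system of free particles, a multi-point correlation function is a sum, over matchings, of products of two-point functions. Depending on the statistics and on the state, this sum is a determinant, a permanent, a Pfaffian or a hafnian. Decay of the two-point function is known in many models, either pointwise or after averaging over a disorder. In this paper we determine how much of that decay passes to the multi-point function.

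We treat two settings together. The points of a configuration are distinct, and $|\cdot|$ is the Euclidean norm.
\begin{itemize}
\item[(B)] In the \emph{bipartite} setting there are two configurations $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$ in $\Z^d$. A \emph{bond} is a pair $b=(j,k)$, its length is $|b|=|x_j-y_k|$, and a \emph{matching} is the graph of a permutation in $S_n$.
\item[(P)] In the \emph{pairing} setting there is one configuration $X=\{x_1,\dots,x_{2n}\}\subset\Z^d$. A bond is a pair $b=(j,k)$ with $j<k$, its length is $|b|=|x_j-x_k|$, and a matching is a partition of $\{1,\dots,2n\}$ into $n$ bonds.
\end{itemize}
Let $\cP$ be the set of matchings. The symmetrized maximal and sum distances are
\[
D_m:=\min_{\pi\in\cP}\max_{b\in\pi}|b|,\qquad D_s:=\min_{\pi\in\cP}\sum_{b\in\pi}|b|.
\]
The two-point functions form a matrix $M=(m_{jk})$ with operator norm $\|M\|$. We write $m_b=m_{jk}$ for $b=(j,k)$.

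Sims and Warzel \cite{SW} obtained decay of determinants and Pfaffians in $D_m$ for $d=1$. Aza, Bru and de Siqueira Pedra \cite{ABP} treated all $d$ with the weaker Hausdorff distance. Han and Yang \cite{HY} then reached the symmetrized distances in all dimensions. By their Theorem 1.1, if $\|M\|\le1$ and $|m_b|\le Ce^{-\mu K(|b|)}$ for some function $K\ge0$, then
\begin{equation}\label{eq:HY1}
|\det M|\le C\Big(\sum_{|b|\ge D_m}e^{-2\mu K(|b|)}\Big)^{1/2}.
\end{equation}
They state this in a disordered form (see Remark \ref{rem:moments}), along with a refinement in which the sum runs over one block of $M$. They ask whether it holds for permanents, and they postpone the disordered case for Pfaffians. By their Theorems 1.2 and 1.3, in both settings
\begin{equation}\label{eq:HY2}
\sum_{\pi\in\cP}\prod_{b\in\pi}e^{-\mu|b|}\le C_{d,\mu}^n\,e^{-\frac{\mu}{2\sqrt d}D_s}.
\end{equation}

Our first result replaces \eqref{eq:HY1} by an exact value. For weights $w_b\ge0$, define
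\begin{align}
\Phi(w)&:=\min\Big\{\sum_b c_bw_b:\ c_b\ge0,\ \sum_{b\in\pi}c_b\ge1\text{ for all }\pi\in\cP\Big\}\label{eq:primal}\\
&\phantom{:}=\max\Big\{\sum_{\pi\in\cP}\lambda_\pi:\ \lambda_\pi\ge0,\ \sum_{\pi\ni b}\lambda_\pi\le w_b\text{ for all }b\Big\}.\label{eq:dual}
\end{align}
The two expressions agree by linear programming duality. We call $c$ \emph{admissible} if it satisfies the constraints in \eqref{eq:primal}. A \emph{normalized immanant} is a function $\chi(1)^{-1}\sum_{\pi\in S_n}\chi(\pi)\prod_jm_{j\pi(j)}$, where $\chi$ is a character of $S_n$. The determinant and the permanent are examples.

\begin{theorem}\label{thm:exact}
In setting {\rm(B)} let $F$ be a normalized immanant. In setting {\rm(P)} let $F=\Pf$, and let all matrices be skew-symmetric. Let $0<p\le2$, and suppose that $\|M^\omega(t)\|\le1$ for all $\omega,t$ and that $\E\sup_t|m_b^\omega(t)|^p\le w_b$ for all $b$. Then
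\begin{equation}\label{eq:exact}
\E\sup_t|F(M^\omega(t))|^p\le\min\{1,\Phi(w)\}.
\end{equation}
For $F=\det$, $\per$ or $\Pf$, and for every $w$ and $p$, some random matrix satisfying these assumptions gives equality.
\end{theorem}

The choice $c_b=\one[|b|\ge D_m]$ is admissible. With $p=2$ it shows that \eqref{eq:HY1} holds verbatim for permanents, immanants and Pfaffians, and that it holds in expectation when $\E\sup_t|m_b|^2\le C^2e^{-2\mu K(|b|)}$. The refinement in \cite{HY} corresponds to another admissible $c$ with values in $\{0,1\}$.

\begin{remark}\label{rem:moments}
In the arXiv version of \cite{HY}, the disordered form of \eqref{eq:HY1} is stated under a bound on first moments. Under that assumption the $\ell^2$ norm has to be replaced, for instance by the $\ell^1$ norm. Indeed, take $X=\{(0,0),(0,L)\}$ with $L$ large, $Y=\{(\pm1,0)\}$ and $w_b=e^{-\mu|b|}$. The equality case of \eqref{eq:exact} with $p=1$ gives $\E|\det M|=2e^{-\mu D_m}$, while the right side of \eqref{eq:HY1} is $\sqrt2\,e^{-\mu D_m}$.
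\end{remark}

The assumption $\|M\|\le1$ can fail when every particle has its own time variable. Our second result removes it, at the price of a universal constant that we have not optimized.

\begin{theorem}\label{thm:free}
In either setting let $F(m)=\sum_{\pi\in\cP}\varphi(\pi)\prod_{b\in\pi}m_b$, with arbitrary $\varphi(\pi)\in\C$. Suppose that $F$ and its partial derivatives of all orders have modulus at most $1$ at each point $m^\omega(t)$, and that $\E\sup_t|m^\omega_b(t)|\le w_b$ for all $b$. Then
\[
\E\sup_t|F(m^\omega(t))|\le100\,\Phi(w).
\]
\end{theorem}

Up to signs, the derivatives of $\det$ and $\Pf$ are the minors and the sub-Pfaffians, that is, the correlation functions of lower order. The hypothesis on $F$ is therefore automatic for fermionic field operators of norm at most one, at arbitrary real times, in any quasi-free state.

For exponential weights, $\Phi$ is governed by the maximal distance. Put
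\[
\Gamma:=1\ \text{ if }d=1,\qquad \Gamma:=n\min\{n,(1+D_m)^{\frac{d-1}2}\}\ \text{ if }d\ge2.
\]

\begin{theorem}\label{thm:max}
Let $\mu>0$ and $w_b=e^{-\mu|b|}$. In both settings,
\[
e^{-\mu D_m}\le\Phi(w)\le C_{d,\mu}\,\Gamma\,e^{-\mu D_m}.
\]
In setting {\rm(B)}, for all integers $n\ge3$ and $D\ge1$ there are configurations with $D_m=D$ and $\Phi(w)\ge c_{d,\mu}\min\{1,\Gamma e^{-\mu D}\}$.
\end{theorem}

Thus a two-point bound in expectation passes to the multi-point function with the full rate $\mu$ in $D_m$, and it implies nothing stronger. For $d=1$, the rates obtained in \cite{SW} are $\mu/4$ for determinants and $\mu/3$ for Pfaffians.

We turn to the sum distance. Here the two settings behave differently.

\begin{theorem}\label{thm:sum}
In setting {\rm(B)}, suppose that $|m_{jk}|\le e^{-\mu|x_j-y_k|}$, and put
\[
\Theta:=\min\big\{n,(1+D_s/n)^{\frac{d+1}2}\big\}.
\]
Then
\begin{equation}\label{eq:sum}
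\sum_{\pi\in S_n}\prod_{j=1}^n|m_{j\pi(j)}|\le(C_{d,\mu}\Theta)^n\,e^{-\mu D_s},\qquad
|\det M|\le(C_{d,\mu}\Theta)^{n/2}\,e^{-\mu D_s}.
\end{equation}
For all integers $n,L\ge1$ there are $X,Y,M$ as above with $D_s=2L^2n$ for which both inequalities are reversed when $C_{d,\mu}$ is replaced by a constant $c_{d,\mu}>0$.
\end{theorem}

Since $\Theta^n\le C_\varepsilon^ne^{\varepsilon D_s}$, the bound \eqref{eq:HY2} holds in setting (B) with every rate below $\mu$, and it fails with the rate $\mu$. In setting (P) the rate $\mu$ is attained. The reason is that a Wick sum is comparable to its largest term, for a wide class of kernels and without any lattice structure.

\begin{theorem}\label{thm:wick}
Let $\|\cdot\|$ be any norm on $\R^d$, and let $\alpha>d$ and $r_0>0$. Suppose that $g:[r_0,\infty)\to(0,\infty)$ satisfies
\begin{equation}\label{eq:g}
g(s)\le C_0(r/s)^\alpha g(r)\qquad\text{for } r_0\le r\le s.
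\end{equation}
Then, for every set $X\subset\R^d$ of $2n$ points at mutual distances at least $r_0$,
\begin{equation}\label{eq:wick}
\sum_{\pi}\prod_{\{x,y\}\in\pi}g(\|x-y\|)\le(C_{d,\alpha}C_0^2)^n\max_{\pi}\prod_{\{x,y\}\in\pi}g(\|x-y\|),
\end{equation}
where $\pi$ runs over the partitions of $X$ into pairs. In particular, in setting {\rm(P)},
\[
e^{-\mu D_s}\le\sum_{\pi\in\cP}\prod_{b\in\pi}e^{-\mu|b|}\le C_{d,\mu}^n\,e^{-\mu D_s}.
\]
\end{theorem}

The range $\alpha>d$ is optimal; see Remark \ref{rem:alpha}.

We now describe the proofs and what they borrow. For determinants, Theorem \ref{thm:exact} can also be deduced from a theorem of Elsner and Friedland \cite{EF}: the matrix $(|m_{jk}|^2)$ dominates a doubly stochastic matrix multiplied by the square of the least singular value of $M$. Permanents are not controlled by the least singular value. For them and for the other immanants we prove an analogue of the block lemma \cite[Lemma 4.2]{HY}, using tensor products in the manner of Marcus and Newman \cite{MN}. For Pfaffians we encode $c$ in a matrix polynomial and divide out the zeros of its determinant one at a time. The quantity that decreases in this process is a matrix version of the local Dirichlet integral of Richter and Sundberg \cite{RS}.

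Theorem \ref{thm:free} comes from inclusion--exclusion on dyadic scales. In Theorem \ref{thm:sum}, counting matchings as in \cite{HY} would produce the power $d$ in place of $(d+1)/2$. We instead use a Kantorovich potential as the weight in an estimate of Combes--Thomas and Agmon type \cite{CT,Ag}. Theorem \ref{thm:wick} uses the exchange of two long, nearly parallel bonds, a device familiar from Euclidean tours \cite{CKT}, which we apply at the densest spot of the configuration. The theorems of Egerv\'ary, Hall and Tutte used below can be found in \cite{Sch}.

Sections \ref{sec:ising} and \ref{sec:mpdl} state the applications. Theorems \ref{thm:exact}--\ref{thm:wick} are proved in Sections \ref{sec:exact}--\ref{sec:wick}, and the applications in Sections \ref{sec:isingproof} and \ref{sec:mpdlproof}. Positive constants $C,c$ may differ between occurrences. They never depend on $n$ or on the configurations.

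\section{Application: two-sided correlation bounds for the Ising model}\label{sec:ising}
Let $\la\cdot\ra_\beta$ be the Gibbs state of the nearest neighbor ferromagnetic Ising model on $\Z^d$, $d\ge2$, at zero field and inverse temperature $0<\beta<\beta_c$. Write $\sigma_A=\prod_{x\in A}\sigma_x$. By Griffiths' inequalities and the theorem of Aizenman, Barsky and Fern\'andez \cite{ABF}, the inverse correlation length
\[
\xi(x):=-\lim_{k\to\infty}k^{-1}\log\la\sigma_0\sigma_{[kx]}\ra_\beta
\]
is a norm on $\R^d$; see \cite[Section 1.1]{CIV}. Let $D_s^\xi(A)$ be the sum distance of $A$ in setting (P), measured in this norm.

Given a bound $\la\sigma_x\sigma_y\ra_\beta\le e^{-\mu|x-y|}$, Han and Yang proved that $\la\sigma_A\ra_\beta\le C^ne^{-\mu D_s/(2\sqrt d)}$ for $|A|=2n$. Theorem \ref{thm:wick} leads to matching upper and lower bounds.

\begin{theorem}\label{thm:ising}
For every $A\subset\Z^d$ with $|A|=2n$,
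\begin{equation}\label{eq:ising}
\max_\pi\prod_{\{x,y\}\in\pi}\la\sigma_x\sigma_y\ra_\beta\le\la\sigma_A\ra_\beta\le C_{d,\beta}^n\max_\pi\prod_{\{x,y\}\in\pi}\la\sigma_x\sigma_y\ra_\beta,
\end{equation}
where $\pi$ runs over the partitions of $A$ into pairs. Consequently,
\begin{equation}\label{eq:ising2}
c_{d,\beta}^n\big(D^\xi_s(A)/n\big)^{-\frac{d-1}2n}e^{-D_s^\xi(A)}\le\la\sigma_A\ra_\beta\le C_{d,\beta}^n\,e^{-D_s^\xi(A)}.
\end{equation}
\end{theorem}

Any $\mu$ as above satisfies $\xi(x)\ge\mu|x|$, so the upper bound is at most $C^ne^{-\mu D_s}$.

\section{Application: failure of multi-point dynamical localization}\label{sec:mpdl}
Suppose that a random Hamiltonian is dynamically localized in expectation (DLE), meaning that
\[
\E\sup_t|\la\delta_x,e^{-itH_\omega}\delta_y\ra|\le Ce^{-\mu|x-y|}.
\]
By Theorems \ref{thm:exact} and \ref{thm:max}, its fermionic and bosonic $n$-particle amplitudes are then bounded in expectation by $C\Gamma e^{-\mu D_m}$. Bravyi and K\"onig introduced a stronger property, which we state as in \cite{SW,HY}.

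\begin{definition}
Random Hamiltonians on $\ell^2(\{1,\dots,N\})$ exhibit \emph{multi-point dynamical localization in expectation} (MPDLE) if there are $C,\mu>0$ such that
\[
\sup_t\E\big|\det(\la\delta_{x_j},e^{-itH_\omega}\delta_{y_k}\ra)_{j,k=1}^n\big|\le C^ne^{-\mu N}
\]
for all sufficiently large $n\le N$ and all configurations with $D_s\ge N/8$.
\end{definition}

MPDLE was conjectured in \cite{BK} for strongly disordered Majorana chains, and it was proved in \cite{HY} for operators with uniformly localized eigenfunctions. Sims and Warzel asked whether it holds throughout the regime of strong dynamical localization. Theorems \ref{thm:exact} and \ref{thm:max} show that a first moment bound on the entries of a general contraction gives no decay beyond $D_m$. The next theorem shows that exponential decay in $D_s$ also fails for the two standard models:
\begin{itemize}
\item[(A)] The Anderson model on $\Z^d$ or on a box, that is, the adjacency operator plus a real i.i.d.\ potential with an arbitrary distribution.
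\item[(M)] The Majorana chain of \cite{BK} with equal hopping and pairing amplitudes, for which $d=1$. Up to diagonal phases, its one-particle Hamiltonian is the Jacobi matrix with zero diagonal and off-diagonal entries $v_1,J,v_2,J,\dots$. Here $J\ne0$, and the $v_j$ are i.i.d.\ and uniform on an interval.
\end{itemize}

\begin{theorem}\label{thm:mpdl}
For each model in {\rm(A)} or {\rm(M)} there are $C,c>0$ with the following property. Let $L$ be a large integer, let $n=L^d$, and suppose that the underlying set of sites contains a cube of side $CL$. Then there are a time $t$ and $n$-point configurations $X,Y$ such that
\[
D_s\ge c\,n^{1+1/d}\qquad\text{and}\qquad\E\big|\det(\la\delta_{x_j},e^{-itH_\omega}\delta_{y_k}\ra)_{j,k=1}^n\big|\ge e^{-Cn\log n}.
\]
In particular, MPDLE fails for every one-dimensional model in {\rm(A)} and every model in {\rm(M)}.
\end{theorem}

The one-dimensional Anderson model with a bounded, compactly supported density is strongly dynamically localized \cite{KS}. Hence the question of \cite{SW} has a negative answer. Han and Yang also ask whether the termwise bound
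\[
\E\prod_j|\la\delta_{x_j},e^{-itH_\omega}\delta_{y_{\pi(j)}}\ra|\le C^ne^{-\mu\sum_j|x_j-y_{\pi(j)}|}
\]
holds in general. It fails for (A) in every dimension, since by \eqref{eq:sum} it would give $\E|\det|\le C^ne^{-\mu D_s/2}$. Theorem \ref{thm:mpdl} concerns the hypothesis of the storage time theorem of \cite{BK}; we make no claim about the storage time itself.

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}
The main step is a deterministic inequality. We claim that if $\|M\|\le1$, then for all integers $c_b\ge0$,
\begin{equation}\label{eq:key}
\tau\,|F(M)|^2\le\sum_bc_b|m_b|^2,\qquad\text{where }\tau:=\min_{\pi\in\cP}\sum_{b\in\pi}c_b.
\end{equation}

\subsection{Pfaffians}
For a square matrix polynomial $P(z)=\sum_{j\ge0}P_jz^j$, put
\[
T_k:=\sum_{j\ge k}P_j,\qquad\mathcal D(P):=\sum_{k\ge1}\|T_k\|_{\rm HS}^2,
\]
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm.

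\begin{lemma}\label{lem:dirichlet}
If $z^\ell$ divides $\det P(z)$ and $s$ is the least singular value of $P(1)$, then $\mathcal D(P)\ge\ell s^2$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. If $\ell\ge1$, then $P_0$ is singular, so $P_0\Pi=0$ for an orthogonal projection $\Pi$ of rank one. Therefore
\[
\widetilde P(z):=P(z)(I-\Pi+z^{-1}\Pi)
\]
is a polynomial, with $\widetilde P(1)=P(1)$ and $\det\widetilde P(z)=z^{-1}\det P(z)$. Its tails are $\widetilde T_k=T_k(I-\Pi)+T_{k+1}\Pi$, and the two summands are orthogonal in the Hilbert--Schmidt inner product. Hence
\[
\mathcal D(P)-\mathcal D(\widetilde P)=\|T_1\Pi\|_{\rm HS}^2=\|P(1)\Pi\|_{\rm HS}^2\ge s^2.
\]
The induction hypothesis applied to $\widetilde P$ finishes the proof.
\end{proof}

Let $M$ be a skew-symmetric contraction. Extend $c$ symmetrically, with zero diagonal, and let $P(z)=(m_{jk}z^{c_{jk}})$. Each term of $\Pf P(z)$ is divisible by $z^\tau$, so $z^{2\tau}$ divides $\det P=(\Pf P)^2$. The tail $T_k$ consists of the entries of $M$ at which $c\ge k$, so $\mathcal D(P)=2\sum_bc_b|m_b|^2$. Lemma \ref{lem:dirichlet} gives
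\[
\sum_bc_b|m_b|^2\ge\tau s^2,
\]
where $s$ is the least singular value of $M$. The singular values of a complex skew-symmetric matrix of even order occur in equal pairs, and here they are at most $1$. Thus $|\Pf M|^2=|\det M|\le s^2\le1$, which proves \eqref{eq:key}.

\subsection{Immanants}

\begin{lemma}\label{lem:block}
Let $F$ be a normalized immanant and let $\|M\|\le1$. Then $|F(M)|\le1$, and for all $S,T\subset\{1,\dots,n\}$,
\[
(|S|+|T|-n)\,|F(M)|^2\le\sum_{j\in S,\,k\in T}|m_{jk}|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $s:=|S|\ge1$. The normalized character $\varphi=\chi/\chi(1)$ extends to a tracial state on the group algebra $\C[S_n]$. Let $\mathcal H$ be the Hilbert space obtained from the seminorm $\|a\|=\varphi(a^*a)^{1/2}$. Group elements have norm $1$, and left multiplication by them is isometric. Since $\varphi$ is a trace, $|\varphi(aa')|\le\|a\|\,\|a'\|$.

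For each $J\subset\{1,\dots,n\}$ with $|J|=s$, fix $g_J\in S_n$ with $g_J(S)=J$. Put
\[
\alpha_J=\sum_{\sigma\in\Sym(S)}\Big(\prod_{j\in S}m_{j,g_J\sigma(j)}\Big)\sigma,\qquad
\beta_J=\sum_{\sigma'\in\Sym(S^c)}\Big(\prod_{j\notin S}m_{j,g_J\sigma'(j)}\Big)\sigma'.
\]
Every permutation is uniquely of the form $g_J\sigma'\sigma$. Hence $F(M)=\sum_J\varphi(g_J\beta_J\alpha_J)$, and
\begin{equation}\label{eq:laplace}
|F(M)|^2\le\sum_J\|\alpha_J\|^2\,\sum_J\|\beta_J\|^2.
\end{equation}

Consider the unit vector
\[
\Psi=(s!)^{-1/2}\sum_{\rho\in\Sym(S)}\Big(\bigotimes_{j\in S}\delta_{\rho(j)}\Big)\otimes\rho^{-1}\ \in(\C^n)^{\otimes S}\otimes\mathcal H.
\]
Apply $M^T$ to each factor $\C^n$, and write the result as $\Psi'=\sum_f\big(\bigotimes_{j\in S}\delta_{f(j)}\big)\otimes\psi_f$, where $f$ runs over the maps $S\to\{1,\dots,n\}$. An injective $f$ is the restriction of $g_J\gamma$ to $S$ for a unique $J$ and a unique $\gamma\in\Sym(S)$. Substituting $\sigma=\gamma\rho^{-1}$ gives
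\[
\psi_f=(s!)^{-1/2}\sum_\rho\Big(\prod_{j\in S}m_{\rho(j),f(j)}\Big)\rho^{-1}=(s!)^{-1/2}\gamma^{-1}\alpha_J.
\]
Therefore
\begin{equation}\label{eq:inj}
\sum_J\|\alpha_J\|^2=\sum_{f\text{ injective}}\|\psi_f\|^2\le\|\Psi'\|^2\le1.
\end{equation}
The same argument for $S^c$ gives $\sum_J\|\beta_J\|^2\le1$. In particular $|F(M)|\le1$.

An injective $f$ takes at least $s+|T|-n$ values in $T$. Let $\Pi_T$ be the coordinate projection onto $T$, and let a superscript $(j)$ denote action on the $j$th factor only. Since $M^T$ is a contraction on the other factors,
\[
(s+|T|-n)\sum_{f\text{ injective}}\|\psi_f\|^2\le\sum_{j\in S}\|\Pi_T^{(j)}\Psi'\|^2\le\sum_{j\in S}\|(\Pi_TM^T)^{(j)}\Psi\|^2.
\]
Two distinct permutations differ in at least two places. So the terms of $\Psi$ stay orthogonal when an operator acts on a single factor, and the last sum equals
\[
\frac1{s!}\sum_\rho\sum_{j\in S}\|\Pi_TM^T\delta_{\rho(j)}\|^2=\sum_{j\in S,\,k\in T}|m_{jk}|^2.
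\]
Together with \eqref{eq:laplace} and \eqref{eq:inj}, this proves the lemma.
\end{proof}

By Egerv\'ary's theorem there are real numbers $u_j,v_k$ with $u_j-v_k\le c_{jk}$ and $\sum_ju_j-\sum_kv_k=\tau$. Let $S_r=\{j:u_j>r\}$ and $T_r=\{k:v_k\le r\}$. Since $c_{jk}\ge0$, we have
\[
c_{jk}\ge(u_j-v_k)_+=\int_\R\one[j\in S_r,\,k\in T_r]\,dr.
\]
Also $|S_r|+|T_r|-n=\#\{j:u_j>r\}-\#\{k:v_k>r\}$ has integral $\tau$. Integrating Lemma \ref{lem:block} for $(S_r,T_r)$ over $r$ proves \eqref{eq:key}.

\subsection{Conclusion}
The minimum in \eqref{eq:primal} is attained at a vertex of a rational polyhedron. After clearing denominators, \eqref{eq:key} therefore gives $|F(M)|^2\le\Phi((|m_b|^2)_b)$. By \eqref{eq:dual} there is a probability measure on $\cP$ whose marginals $q_b=\mathrm{Prob}(b\in\pi)$ satisfy $|F(M)|^2q_b\le|m_b|^2$. As $p\le2$, we have $q_b\le q_b^{p/2}$, and hence $|F(M)|^pq_b\le|m_b|^p$. Every admissible $c$ has $\sum_bc_bq_b\ge1$, so
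\[
|F(M)|^p\le\sum_bc_b|m_b|^p.
\]
Choose $c$ optimal for $w$. It depends on neither $\omega$ nor $t$. Taking the supremum and the expectation, and recalling that $|F|\le1$, we obtain \eqref{eq:exact}.

For equality, take $\lambda$ optimal in \eqref{eq:dual}. With probability $\lambda_\pi/\max\{1,\Phi(w)\}$ let $m_b=\one[b\in\pi]$, extended skew-symmetrically in setting (P). With the remaining probability let $M=0$. Then $\|M\|\le1$, $\E|m_b|^p\le w_b$ and $\E|F(M)|^p=\min\{1,\Phi(w)\}$. \qed

\begin{remark}
The theorem fails for $p>2$: a planar rotation by $45^\circ$ has determinant $1$, while $\Phi((|m_b|^p)_b)=2^{1-p/2}$. It also fails for hafnians at $p=2$. Let $\Pi$ be the $3\times3$ matrix with all entries $1/3$, and let $B=(1+\sqrt{1-\varepsilon^2})\Pi-I$. The symmetric orthogonal matrix $\left(\begin{smallmatrix}B&\varepsilon\Pi\\\varepsilon\Pi&-B\end{smallmatrix}\right)$ has hafnian $-\frac43\varepsilon+O(\varepsilon^3)$. Every matching uses the off-diagonal block, so $\Phi((|m_b|^2)_b)\le\varepsilon^2$.
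\end{remark}

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}
Let $c$ be optimal for $w$. We may assume that all $c_b\le1$. Fix $\omega,t$ and put $K=\sum_bc_b|m_b|$. It is enough to show that $|F|\le100K$. If $K=0$, every term of $F$ vanishes. If $K\ge1/100$, the bound follows from $|F|\le1$. So let $0<K<1/100$.

For $i\ge1$ define
\[
E_i=\{b:2^{-i}<c_b\le2^{1-i}\},\qquad W_i=\sum_{b\in E_i}|m_b|,\qquad k_i=1+\Big\lfloor\frac{W_i}{4K}+\frac{i-1}4\Big\rfloor.
\]
Then $W_i\le4Kk_i$ and $k_i\ge\lceil i/4\rceil$. Since $\sum_i2^{-i}W_i<K$,
\[
\sum_{i\ge1}2^{1-i}(k_i-1)<\frac12+\frac14\sum_{i\ge1}(i-1)2^{1-i}=1.
\]
As $c$ is admissible, every matching $\pi$ satisfies $|\pi\cap E_i|\ge k_i$ for some $i$.

We use the inclusion--exclusion identity, valid for integers $N\ge0$ and $k\ge1$,
\[
\one[N<k]=1+\sum_{j\ge k}(-1)^{j-k+1}\binom{j-1}{k-1}\binom Nj=:\sum_{j\ge0}\ell_k(j)\binom Nj.
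\]
For a set of bonds $A\subset\bigcup_iE_i$ put $\ell(A)=\prod_i\ell_{k_i}(|A\cap E_i|)$, and put $\ell(A)=0$ for all other $A$. Then $\ell(\emptyset)=1$, and for every $\pi\in\cP$,
\[
0=\prod_i\one\big[|\pi\cap E_i|<k_i\big]=\sum_{A\subset\pi}\ell(A).
\]
Multiply by $\varphi(\pi)\prod_{b\in\pi}m_b$ and sum over $\pi$. With $\partial_A=\prod_{b\in A}\partial/\partial m_b$, this gives
\[
F=-\sum_{A\ne\emptyset}\ell(A)\Big(\prod_{b\in A}m_b\Big)\partial_AF.
\]
Since $|\partial_AF|\le1$, we get $|F|\le\prod_i(1+R_i)-1$, where
\[
R_i:=\sum_{j\ge k_i}\binom{j-1}{k_i-1}\frac{W_i^j}{j!}\le e^{W_i}\frac{W_i^{k_i}}{k_i!}\le(4Ke^{1+4K})^{k_i}\le(12K)^{k_i}.
\]
Thus $\sum_iR_i\le48K/(1-12K)\le55K$, and $|F|\le e^{55K}-1\le55e^{0.55}K\le100K$. \qed

\section{Proofs of Theorems \ref{thm:max} and \ref{thm:sum}}\label{sec:geom}
Both upper bounds come from one weighted estimate. For $S\subset\Z^d$, let $\widehat S$ be the union of the unit cubes centered at the points of $S$.

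\begin{lemma}\label{lem:agmon}
Let $\mu/2\le\kappa\le\mu$ and $\eta>0$, and let $S,T\subset\Z^d$ be finite. Let $\phi:\R^d\to\R$ be bounded and $\kappa$-Lipschitz, with $|\nabla\phi|^2\le\kappa^2-\eta$ a.e.\ on $\Omega:=\widehat S\cup\widehat T$. Then
\[
\sum_{x\in S,\,y\in T}\frac{e^{-\kappa|x-y|+\phi(x)-\phi(y)}}{(1+|x-y|)^{(d-1)/2}}\le\frac{C_{d,\mu}}{\eta}\sqrt{|S||T|}.
\]
\end{lemma}

\begin{proof}
The convolution kernel of $(-\Delta+\kappa^2)^{-1}$ on $\R^d$ is
\[
G(z)=e^{-\kappa|z|}\int_0^\infty(4\pi t)^{-d/2}e^{-(|z|-2\kappa t)^2/(4t)}\,dt\ge c_{d,\mu}(1+|z|)^{-\frac{d-1}2}e^{-\kappa|z|}.
\]
The lower bound follows by integrating over $1\le t-|z|/(2\kappa)\le1+\sqrt{1+|z|}$. Let $h=e^\phi\,G*(e^{-\phi}\one_{\widehat T})\in H^1(\R^d)$. Testing the equation $(-\Delta+\kappa^2)(e^{-\phi}h)=e^{-\phi}\one_{\widehat T}$ against $e^\phi h$ gives
\[
\int_{\R^d}|\nabla h|^2+(\kappa^2-|\nabla\phi|^2)h^2=\int_{\widehat T}h.
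\]
Hence $\eta\|h\|^2_{L^2(\Omega)}\le\sqrt{|T|}\,\|h\|_{L^2(\Omega)}$, and so
\[
\int_{\widehat S}\int_{\widehat T}e^{\phi(x)-\phi(y)}G(x-y)\,dy\,dx=\int_{\widehat S}h\le\eta^{-1}\sqrt{|S||T|}.
\]
The integral over each pair of unit cubes is at least $c_{d,\mu}$ times the corresponding term of the sum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
Write $D=D_m$. Giving the weight $e^{-\mu D}$ to one optimal matching in \eqref{eq:dual} shows that $\Phi(w)\ge e^{-\mu D}$. For the upper bound, note that $\Phi(w)\le\sum_{b\in E}w_b$ for every set $E$ of bonds that meets all matchings.

\emph{Case 1: $d=1$.} List the points in increasing order. In setting (B), $|x_j-y_j|\ge D$ for some $j$, and by symmetry we may assume $y_j-x_j\ge D$. Take $S=\{x_1,\dots,x_j\}$ and $T=\{y_j,\dots,y_n\}$. In setting (P), $x_{2j}-x_{2j-1}\ge D$ for some $j$. Take $S=\{x_1,\dots,x_{2j-1}\}$ and $T=X\setminus S$. In both settings every matching has a bond from $S$ to $T$. These bonds have total weight at most $(1-e^{-\mu})^{-2}e^{-\mu D}$.

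\emph{Case 2: $d\ge2$.} The set $E=\{b:|b|\ge D\}$ gives $\Phi(w)\le2n^2e^{-\mu D}$. For the other bound, we first show that $\dist(S,T)\ge D$ implies
\begin{equation}\label{eq:gap}
\sum_{x\in S,\,y\in T}e^{-\mu|x-y|}\le C(1+D)^{\frac{d-1}2}e^{-\mu D}\sqrt{|S||T|}.
\end{equation}
Let $\kappa=\mu/2$ and $\phi=\kappa\min\{\dist(\cdot,\widehat T),(D-\sqrt d)_+\}$. This function vanishes on $\widehat T$ and equals $\kappa(D-\sqrt d)_+$ on $\widehat S$. So Lemma \ref{lem:agmon} applies with $\eta=\kappa^2$. It yields \eqref{eq:gap}, because for $r\ge D$,
\[
e^{-\mu r}\le C(1+D)^{\frac{d-1}2}e^{-\kappa D}\,(1+r)^{-\frac{d-1}2}e^{-\kappa r}.
\]

The graph of bonds shorter than $D$ has no perfect matching. In setting (B), Hall's theorem gives $S\subset X$ and $T\subset Y$ with $|S|+|T|>n$ and $\dist(S,T)\ge D$. Every matching meets $S\times T$, and \eqref{eq:gap} gives the claim.

In setting (P), Tutte's theorem gives a set $Z\subset X$ whose removal from this graph leaves more than $|Z|$ components of odd size. Every matching therefore meets the set $E$ of bonds that join two different components. Assign each component to $S$ or to $T$ by an independent fair coin. Then $\dist(S,T)\ge D$ and $\sqrt{|S||T|}\le n$, and each bond of $E$ joins $S$ to $T$ with probability $1/2$. Averaging \eqref{eq:gap} gives the claim.

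\emph{Sharpness.} For $d=1$ this follows from $\Phi(w)\ge e^{-\mu D}$. For $d\ge2$, let $L$ be the largest integer with $2L^{d-1}+1\le n$. Put
\[
Q_0=\{0\}\times\{1,\dots,L\}^{d-1},\qquad Q_1=\{D\}\times\{1,\dots,L\}^{d-1},
\]
and let $x_*=(-1,1,\dots,1)$ and $y_*=(D+1,1,\dots,1)$. Take $X=Q_0\cup Q_1\cup\{x_*\}$ and $Y=Q_0\cup Q_1\cup\{y_*\}$, and add the same distant points to both sets until each has $n$ points. Since $Q_0\cup\{x_*\}$ cannot be matched into $Q_0$, we have $D_m\ge D$.

For $(x,y)\in Q_0\times Q_1$, choose a self-avoiding path that goes by unit steps from $x_*$ through $Q_0$ to $x$, jumps to $y$, and continues by unit steps through $Q_1$ to $y_*$. Let $\pi_{xy}$ match each point of the path to its successor, and each point off the path to itself. This shows that $D_m=D$. Counting the pairs with transversal distance at most $\sqrt D$, for which $|x-y|\le D+1$, we find
\[
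W:=\sum_{x\in Q_0,\,y\in Q_1}e^{-\mu|x-y|}\ge cL^{d-1}\min\{L,\sqrt D\}^{d-1}e^{-\mu D}\ge c\,\Gamma e^{-\mu D}.
\]
Give $\pi_{xy}$ the weight $\min\{1,e^{-\mu}/W\}e^{-\mu|x-y|}$. The jump from $x$ to $y$ is used by $\pi_{xy}$ alone. All other bonds used have length at most $1$, and the total weight is $\min\{W,e^{-\mu}\}$. So the constraints in \eqref{eq:dual} hold, and $\Phi(w)\ge\min\{W,e^{-\mu}\}$. \qed

\subsection{Proof of Theorem \ref{thm:sum}}
By Egerv\'ary's theorem there are numbers with $u_j-v_k\le|x_j-y_k|$ and $\sum u_j-\sum v_k=D_s$. The function $u(z)=\min_k(v_k+|z-y_k|)$ is $1$-Lipschitz, with $u(x_j)\ge u_j$ and $u(y_k)\le v_k$. Truncating it at a high level makes it bounded without changing it on $X\cup Y$. Thus
\[
\sum_{x\in X}u(x)-\sum_{y\in Y}u(y)\ge D_s.
\]
We claim that there is a function $\phi$ such that $K_{xy}:=e^{-\mu|x-y|+\phi(x)-\phi(y)}$ satisfies
\begin{equation}\label{eq:phi}
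\sum_{x\in X,\,y\in Y}K_{xy}\le C\Theta n,\qquad\sum_{x\in X}\phi(x)-\sum_{y\in Y}\phi(y)\ge\mu D_s-\frac{\mu n}2.
\end{equation}
If $\Theta=n$, take $\phi=\mu u$, so that $K_{xy}\le1$. Otherwise take
\[
\varepsilon=\frac\mu4(1+D_s/n)^{-1},\qquad\kappa=\mu-\varepsilon,\qquad\phi=(\mu-2\varepsilon)u.
\]
The second part of \eqref{eq:phi} holds because $2\varepsilon D_s\le\mu n/2$. Moreover,
\[
\kappa^2-|\nabla\phi|^2\ge\mu\varepsilon,\qquad e^{-\varepsilon r}\le C\varepsilon^{-\frac{d-1}2}(1+r)^{-\frac{d-1}2}.
\]
Lemma \ref{lem:agmon} now gives $\sum K_{xy}\le C\varepsilon^{-(d+1)/2}n$, which is the first part.

By the inequality of arithmetic and geometric means, $\prod_x\sum_yK_{xy}\le(C\Theta)^n$. This product dominates $\per K$, so
\[
\per(e^{-\mu|x-y|})=e^{-\sum_X\phi+\sum_Y\phi}\per K\le(C\Theta)^ne^{-\mu D_s}.
\]
For the determinant, construct $\phi$ and $K$ with $2\mu$ in place of $\mu$. Hadamard's inequality for the matrix $(m_{jk}e^{(\phi(x_j)-\phi(y_k))/2})$ gives
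\[
|\det M|^2\le e^{-\sum_X\phi+\sum_Y\phi}\prod_x\sum_yK_{xy}\le(C\Theta)^ne^{-2\mu D_s}.
\]
This proves \eqref{eq:sum}.

\emph{Sharpness.} Let $Q=\{1,\dots,L^2\}\times\{1,\dots,L\}^{d-1}$ and $V=|Q|=L^{d+1}$. Write $n=qV+r$ with $0\le r<V$. Among $q+1$ disjoint translates of $Q$, let $X$ consist of $q$ full translates and $r$ points of the last. Let $Y=X+(2L^2,0,\dots,0)$. In every matching the displacements in the first coordinate add up to $2L^2n$, so $D_s=2L^2n$.

Consider the $V!^q\,r!$ matchings that send each of these pieces of $X$ to its own shifted copy. Each of their bonds has first coordinate at least $L^2$ and transversal length at most $\sqrt d\,L$. Its length thus exceeds its first coordinate by at most $d/2$. Hence
\[
\per(e^{-\mu|x-y|})\ge V!^q\,r!\,e^{-\mu dn/2}e^{-\mu D_s}.
\]
If $q=0$, then $r!\ge(n/e)^n$. If $q\ge1$, then $r!\ge V^re^{-V}$ gives $V!^q\,r!\ge(V/e^2)^n$. As $\min\{n,V\}\ge c\,\Theta$, the permanent is at least $(c\,\Theta)^ne^{-\mu D_s}$.

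Finally, give the entries $e^{-\mu|x-y|}$ independent uniform signs. Then
\[
\E|\det M|^2=\per(e^{-2\mu|x-y|})\ge(c\,\Theta)^ne^{-2\mu D_s},
\]
so some choice of signs reverses both inequalities in \eqref{eq:sum}. \qed

\section{Proof of Theorem \ref{thm:wick}}\label{sec:wick}
All distances in this section are taken in the norm $\|\cdot\|$. Write $g(\pi)$ for the product in \eqref{eq:wick}, and let $Z(X)=\sum_\pi g(\pi)$ and $Z_*(X)=\max_\pi g(\pi)$. Put $m=5^d+1$. By comparing volumes, among any $m$ unit vectors there are two at distance at most $1/2$.

We use induction on $n$. If $2n<m$, there are at most $m^n$ matchings, and the claim follows since $C_0\ge1$. Otherwise, choose an $m$-point set $B\subset X$ of least possible diameter $\rho$. Every ball of radius $\rho/3$ contains fewer than $m$ points of $X$. A ball of radius $R\ge\rho$ can be covered by $(7R/\rho)^d$ such balls, so
\begin{equation}\label{eq:density}
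\#\{y\in X:\|y-z\|\le R\}\le m(7R/\rho)^d\qquad(z\in\R^d,\ R\ge\rho).
\end{equation}
Let $E$ be the set of pairs in $X$ that have an endpoint in $B$ and length at most $2\rho$. By \eqref{eq:density}, $|E|\le14^dm^2$. We show that the matchings that meet $E$ carry a fixed fraction of $Z(X)$.

Let $\pi$ be a matching disjoint from $E$. The partner of each point of $B$ is at distance more than $2\rho$ from it, and in particular lies outside $B$. By the choice of $m$, there are distinct $x,x'\in B$ whose partners have the form
\[
y=x+L\theta,\qquad y'=x'+L'\theta',\qquad L\ge L'>2\rho,
\]
with unit vectors satisfying $\|\theta-\theta'\|\le1/2$. Then
\[
\|y-y'\|\le\|x-x'\|+(L-L')+L'\|\theta-\theta'\|\le\rho+L-L'/2\le L.
\]
Let $\pi'$ be obtained from $\pi$ by replacing $\{x,y\},\{x',y'\}$ with $\{x,x'\},\{y,y'\}$. Then $\pi'$ meets $E$. By \eqref{eq:g},
\[
g(L)\le C_0\,g(\|y-y'\|),\qquad g(L')\le C_0(\rho/L')^\alpha g(\|x-x'\|),
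\]
and therefore
\[
g(\pi)\le C_0^2\Big(\frac\rho{\|y'-x'\|}\Big)^\alpha g(\pi').
\]
The triple $(\pi',x',y')$ determines $\pi$. Also, by \eqref{eq:density} and $\alpha>d$,
\[
\sum_{x'\in B}\ \sum_{\substack{y'\in X\\\|y'-x'\|>2\rho}}\Big(\frac\rho{\|y'-x'\|}\Big)^\alpha\le m^2\sum_{k\ge1}(7\cdot2^{k+1})^d\,2^{-k\alpha}=:C_1<\infty.
\]
Summing over $\pi$, we conclude that
\[
Z(X)\le(1+C_1C_0^2)\sum_{\pi'\cap E\ne\emptyset}g(\pi')\le(1+C_1C_0^2)\sum_{\{x,y\}\in E}g(\|x-y\|)\,Z(X\setminus\{x,y\}).
\]
Since $g(\|x-y\|)Z_*(X\setminus\{x,y\})\le Z_*(X)$, the induction closes with $C_{d,\alpha}=14^dm^2(1+C_1)$.

For the last assertion, take $g(r)=e^{-\mu r}$, $r_0=1$ and $\alpha=d+1$. Condition \eqref{eq:g} holds because $s/r\le1+s-r$ for $1\le r\le s$. \qed

\begin{remark}\label{rem:alpha}
The bound \eqref{eq:wick} fails for $g(r)=r^{-d}$. Take $X=\{1,\dots,2^k\}^d$ with the Euclidean norm, so that $Z_*(X)=1$. For $x\ne y$,
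\[
|x-y|^{-d}\ge c\sum_{j=1}^k2^{1-jd}\,\one[x,y\text{ lie in the same dyadic subcube of side }2^j].
\]
Each summand, as a matrix from even to odd sites, is doubly stochastic. The van der Waerden bound $\per\ge n!/n^n$ for such matrices gives $Z(X)\ge(ck/e)^n$, and $k$ is arbitrary.
\end{remark}

\section{Proof of Theorem \ref{thm:ising}: correlation bounds for the Ising model}\label{sec:isingproof}
The lower bound in \eqref{eq:ising} is Griffiths' second inequality. For the upper bound, Newman's Gaussian inequality \cite{New} states that
\[
\la\sigma_A\ra_\beta\le\sum_\pi\prod_{\{x,y\}\in\pi}\la\sigma_x\sigma_y\ra_\beta.
\]
Campanino, Ioffe and Velenik \cite[Theorem A]{CIV} proved that, uniformly as $|x|\to\infty$,
\[
\la\sigma_0\sigma_x\ra_\beta=\psi_\beta(x/|x|)\,|x|^{-\frac{d-1}2}e^{-\xi(x)}(1+o(1)),
\]
where $\psi_\beta$ is continuous and strictly positive. Each two-point function is positive. So, with $g(r)=r^{-(d-1)/2}e^{-r}$,
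\begin{equation}\label{eq:OZ}
c\,g(\xi(x-y))\le\la\sigma_x\sigma_y\ra_\beta\le C\,g(\xi(x-y))\qquad\text{for all }x\ne y.
\end{equation}
This $g$ satisfies \eqref{eq:g} with $\alpha=d+1$ and $r_0=\min_{x\in\Z^d\setminus\{0\}}\xi(x)$. Theorem \ref{thm:wick} for the norm $\xi$, combined with both sides of \eqref{eq:OZ}, proves \eqref{eq:ising}.

The upper bound in \eqref{eq:ising2} follows because $g(r)\le Ce^{-r}$ for $r\ge r_0$. For the lower bound, insert a matching that attains $D_s^\xi(A)$ into \eqref{eq:ising}. The product of its $n$ lengths is at most $(D_s^\xi(A)/n)^n$. \qed

\section{Proof of Theorem \ref{thm:mpdl}: failure of multi-point dynamical localization}\label{sec:mpdlproof}
We use a rare region in which the disorder is almost constant. The cost of such a region is paid only once, while all the particles inside it move ballistically.

In case (A), let $H_0$ be the adjacency operator of $\Z^d$. In case (M), let $H_0$ be the periodic Jacobi matrix on $\Z$ in which every $v_j$ equals a fixed interior point $a\ne0$ of the support. Put $U_0(t)=e^{-itH_0}$.

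\emph{Step 1: the light cone.} Each operator under consideration is the sum of a real diagonal part and a nearest neighbor hopping part. The latter has norm at most a nonrandom constant $\kappa$. Expand $e^{-itH}\delta_x$ in the Dyson series in the hopping. The $k$th term has norm at most $(\kappa t)^k/k!$. It is supported in $\{y:|y-x|\le k\}$ and depends only on the restriction of $H$ to that ball. The terms with $k\ge r$ have total norm at most
\begin{equation}\label{eq:cone}
\sum_{k\ge r}\frac{(\kappa t)^k}{k!}\le e^{e\kappa t-r}.
\end{equation}

\emph{Step 2: spreading under $H_0$.} There is $\gamma>0$ such that, for all $x$ and all large $t$,
\[
\sum_y|y-x|^2|U_0(t)_{yx}|^2\ge\gamma^2t^2.
\]
In case (A) the sum equals $2dt^2$ by Parseval's identity. In case (M), $U_0(t)\delta_x$ agrees with $\cos(tH_0)\delta_x$ on $x+2\Z$. On this sublattice $H_0^2$ is the convolution with symbol $\epsilon(k)^2$, where $\epsilon(k)=|a+Je^{ik}|$. So the sum is at least
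\[
4t^2\int_0^{2\pi}\epsilon'(k)^2\sin^2(t\epsilon(k))\,\frac{dk}{2\pi},
\]
and the integral has a positive limit by the Riemann--Lebesgue lemma.

By \eqref{eq:cone}, the corresponding fourth moment is at most $Ct^4$. The Paley--Zygmund inequality gives $\theta>0$ such that, for all $x$ and all large $t$,
\begin{equation}\label{eq:ballistic}
\sum_{|y-x|\ge\gamma t/2}|U_0(t)_{yx}|^2\ge4\theta.
\end{equation}

\emph{Step 3: the rare region.} Let $t=2(\sqrt d+1)L/\gamma$ and $r=\lceil e\kappa t\rceil+L$. Let $\Lambda$ be a cube of side $L+2r$ in the underlying set of sites, and let $X$ be the concentric cube of side $L$. Then $|X|=n$ and $|\Lambda|\le Cn$. By Step 1, for $x\in X$ and $H\in\{H_\omega,H_0\}$,
\begin{equation}\label{eq:restrict}
\|e^{-itH}\delta_x-e^{-itH|_\Lambda}\delta_x\|\le2e^{-L}.
\end{equation}

There is a nonrandom $E_L\in\R$ for which the event
\[
\Omega_L=\big\{\,\|H_\omega|_\Lambda-H_0|_\Lambda-E_L\|\le L^{-2}\big\}
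\]
has probability at least $(cL^{-2})^{|\Lambda|}$. In case (M), take $E_L=0$. In case (A), fix a bounded interval that carries at least half of the single-site distribution. Cover it by $O(L^2)$ intervals of length $L^{-2}$, and let $E_L$ be the center of the most likely one.

Write $U=e^{-itH_\omega}$. On $\Omega_L$, Duhamel's formula and \eqref{eq:restrict} give
\[
\|U\delta_x-e^{-itE_L}U_0(t)\delta_x\|\le4e^{-L}+tL^{-2}=O(1/L)\qquad(x\in X).
\]
Let $R=\{y:\dist(y,X)\ge L\}$. For $x\in X$, this set contains every $y$ with $|y-x|\ge\gamma t/2$. Hence, for large $L$, \eqref{eq:ballistic} and \eqref{eq:restrict} show that on $\Omega_L$,
\begin{equation}\label{eq:mass}
\|\one_RU\delta_x\|^2\ge3\theta,\qquad\|\one_{\Lambda^c}U\delta_x\|^2\le4e^{-2L}\qquad(x\in X).
\end{equation}

\emph{Step 4: the choice of $Y$.} By the Cauchy--Binet formula, $P(Y)=|\det(U_{yx})_{y\in Y,x\in X}|^2$ is a probability distribution on $n$-point sets. Its one-point function is $\sum_{Y\ni y}P(Y)=\sum_{x\in X}|U_{yx}|^2$. On $\Omega_L$, \eqref{eq:mass} shows that $|Y\cap R|$ has mean at least $3\theta n$. Since $|Y\cap R|\le n$, for large $L$ we have
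\[
P(|Y\cap R|\ge\theta n)\ge2\theta,\qquad P(Y\not\subset\Lambda)\le4ne^{-2L}\le\theta.
\]
Thus the nonrandom family $\mathcal Y=\{Y\subset\Lambda:|Y|=n,\ |Y\cap R|\ge\theta n\}$ satisfies $P(\mathcal Y)\ge\theta$ on $\Omega_L$. It has at most $2^{|\Lambda|}$ members, and $P(Y)^{1/2}\ge P(Y)$. So for some $Y\in\mathcal Y$,
\[
\E\big|\det(U_{yx})_{y\in Y,x\in X}\big|\ge\theta\,2^{-|\Lambda|}(cL^{-2})^{|\Lambda|}\ge e^{-Cn\log n}.
\]
Every $Y\in\mathcal Y$ has $D_s\ge\theta nL$. Since $U$ is symmetric, this proves the first assertion.

On a chain of $N$ sites, take $n=L=\lceil\sqrt{N/\theta}\rceil$. For large $N$ the interval $\Lambda$ fits in the chain, and $D_s\ge N$. The lower bound is $e^{-O(\sqrt N\log N)}$, which eventually exceeds $C^ne^{-\mu N}$ for any fixed $C,\mu>0$. Hence MPDLE fails. \qed

\end{document}
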